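# Optimal Error Resilience of Binary Transmission with One Round of Noiseless Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies binary transmission against adversarial bit flips when noiseless feedback is available only $r$ times. The largest correctable fraction of errors is $1/4$ without feedback and $1/3$ with feedback after every symbol. Braverman, Efremenko, Kol, Saxena and Zhang showed that one round of feedback cannot correct more than $7/23$, and that this value is attained if and only if a conjectured inequality on maximum cuts of weighted graphs holds. We prove their conjecture, so the resilience of one round is exactly $7/23$. We also show that $\Theta(\log(1/\epsilon))$ rounds are necessary and sufficient to correct a fraction $1/3-\epsilon$. The many-round code adapts the two-phase analysis that Yang and Wesel developed for the binary symmetric channel.

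## I. Introduction

A binary code with many codewords cannot correct more than a quarter of its symbols against an adversary [1], but noiseless feedback raises this fraction to one third. This is due to Berlekamp [2]. Zigangirov [3] completed the determination of the optimal rates, and Spencer and Winkler [4] gave another strategy attaining $1/3$. All of these schemes use feedback after every symbol.

Later work asked how much of the gain survives when feedback is scarce. Haeupler, Kamath and Velingker [5] fed back only a fraction of the symbols. Gupta, Guruswami and Zhang [6] showed that a number of rounds depending only on $\epsilon$ suffices for resilience $1/3-\epsilon$, and that this number must grow as $\epsilon\to0$. They also made the number of feedback bits small, which we do not attempt.

Braverman *et al.* [7] asked for the exact resilience with $r$ rounds. They answered the question for erasures. For bit flips it remained open even for $r=1$. They proved the upper bound $7/23$ and showed that its tightness is equivalent to a conjecture on maximum cuts.

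We prove that conjecture and so determine the resilience of one round. We further show that the gap to $1/3$ decays exponentially in $r$. To our knowledge, this order had not been determined.

The method for many rounds comes from random noise. Yang and Wesel [8] analyzed the small-enough difference (SED) encoder of Naghshvar *et al.* [9], which splits the messages into two sets of nearly equal posterior probability. Following Burnashev [10], they cut the transmission at a threshold into a communication phase and a confirmation phase. Below the threshold they use an averaged bound. Above it, the leader is sent against all other messages and performs a simple random walk, which they solve exactly. Its fallback below the threshold is charged separately.

With many rounds, we carry this division to the adversarial channel: the encoder switches between SED batches and confirmation batches, and one potential function pays for every fallback. The one-round proof has a loosely similar division. The leading messages define a short random walk whose law we compute exactly, and the remaining messages enter only through a second moment. The confirmation phase then splits the leading messages into nearly balanced sets and biases all others against the leaders.

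Sec. II gives the model and the conjecture. Sec. III states the main results and constructs the codes. Sec. IV compares the bounds. The appendices contain two finite computations, which can be checked by hand, and the converse proofs.

## II. Problem Setup

Channel symbols are $\pm1$. The transmitter sends a message $\theta\in\Omega=\{1,\dots,M\}$ in a fixed number $n$ of channel uses. With $r$ rounds of feedback, the block is divided into at most $r+1$ *batches*. The length of a batch is a function of the outputs of earlier batches. The inputs in a batch are functions of $\theta$ and those outputs. An adversary who knows the code and the message flips at most $\rho n$ symbols.

Given the outputs $Y_1,Y_2,\dots$, let $X_t(u)$ be the symbol that message $u$ would send at time $t$. The *score* of $u$ is
$$z_u(t)=\sum_{t'\le t}X_{t'}(u)Y_{t'}.$$
A code corrects a fraction $\rho$ of errors exactly when, for every output sequence, at most one message has $z_u(n)\ge(1-2\rho)n$. The *resilience* $\rho_r$ is the supremum of the $\rho$ for which such codes exist for every $M$. It is nondecreasing in $r$, and $\rho_0=1/4$.

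Consider a finite graph without loops whose nonnegative edge weights sum to $1$. Let $w(S)$ be the weight of the edges inside a vertex set $S$. The conjecture of [7] is that every such graph satisfies
$$\operatorname{MaxCut}\ \ge\ \frac23-\frac{16}{15}\,\mathbb E\min\{w(S),w(\bar S)\},\tag{1}$$
where $S$ is a uniformly random set of vertices.

**Theorem 1** (Braverman *et al.* [7])**.** *We have $\rho_1\le7/23$, with equality if and only if (1) holds for every weighted graph.*

**Remark 1.** Inequality (1) is an equality for the uniformly weighted complete graphs on three and on five vertices, so a proof must be exact in both cases. The outline of our one-round code, a random code followed by a code built from random cuts, is that of [7]. The new step is the construction of the cuts. Our proofs do not depend on Theorem 1, because Appendix III reproves its upper bound.

## III. The Two-Phase Analysis on Resilience

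Our main results are the following.

**Theorem 2.** *Inequality (1) holds for every weighted graph, and*
$$\rho_1=\frac7{23}.$$
*Every $\rho<7/23$ is attained with blocklength $n=O_\rho(\log M)$.*

**Theorem 3.** *For every $r\ge0$,*
$$\frac1{6(3^{r+1}-1)}\ \le\ \frac13-\rho_r\ \le\ \frac13e^{-r/290}.$$

### A. Previous Results of Hoeffding and Berlekamp

A batch of length $L$ is an $M\times L$ array of signs, with one row for each message. The first lemma lets us describe a batch by the law of one column.

**Lemma 1.** *For every $k\ge1$ and $\eta>0$ there is a constant $c$ with the following property. Let $M\ge\max\{k,2\}$ and $L\ge c\log M$, and let $\mathcal D$ be a law on $\{\pm1\}^M$. Then there is an $M\times L$ array such that, on every set of $k$ rows, the empirical law of the columns is within $\ell_1$ distance $\eta$ of the marginal of $\mathcal D$.*

*Proof.* Draw the columns independently from $\mathcal D$. By Hoeffding's inequality [11] and a union bound, the failure probability is at most $2^{k+1}M^k\exp(-2L\eta^24^{-k})$. This is below $1$ when $c$ is large. ∎

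**Lemma 2** (Berlekamp [2])**.** *Given three messages and an integer $d\ge0$, the adversary can give two of them $d$ further agreements with the output within $3d/2$ symbols, even under full feedback.*

*Proof.* Output the majority of the three inputs until one message has gained $d$ agreements. If this takes $T$ symbols, the other two together lack at most $3d-2T$ agreements. Then copy the input of the one that lacks fewer. ∎

### B. One Round: Proof of Theorem 2

The first batch is the communication phase and uses a random code. The normalized scores that it produces are described by the following notion. Throughout, $x$ is uniform on $\{\pm1\}^M$.

**Definition 1.** A vector $a\in\mathbb R^M$ is a *profile* if $a_u+a_v\le1$ for all $u\ne v$, and some $f:\{\pm1\}^M\to[-1,1]$ satisfies $a_u=\mathbb E[f(x)x_u]$ whenever $a_u>1/12$. The *level* of message $u$ is
$$\lambda_u=\tfrac{16}5(12a_u-1)^+ .$$
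The *cost* of a vector of levels is $\sum_u\phi(\lambda_u)$, where
$$\phi(\ell)=\max\Big\{\frac\ell7,\ \frac{\ell-4}3,\ \frac{\ell-8}2\Big\}.$$

Thus $1/12$ is our threshold, and messages below it have level zero. The function $\phi$ is affine on $[0,7]$, $[7,16]$ and $[16,32]$, and its values at $0,7,16,32$ are $0,1,4,12$. Any two positive levels sum to at most $32$. In particular, at most one level exceeds $16$.

**Lemma 3.** *Let a profile have levels $32\ge\lambda_1\ge\lambda_2\ge\cdots$. Then at least one of the following holds:*

*(a) $\lambda\le(32-\delta,\delta,\delta,\delta,\delta,0,\dots,0)$ coordinatewise, for some $\delta\in[0,4]$;*

*(b) the cost of $\lambda$ is at most $12$.*

*Moreover, if $\lambda_1>16$ and at least eight levels are positive, then the cost is at most $12-\frac16$.*

*Proof.* See Appendix I. ∎

The second batch is the confirmation phase. It must separate two messages more often when their levels are higher.

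**Definition 2.** A vector $\lambda$ is *separable* if there are random signs $\sigma_u$ such that
$$72\,\mathbb E[\sigma_u\sigma_v]\le8-\lambda_u-\lambda_v\qquad\text{for all }u\ne v.\tag{2}$$

Mixing the laws shows that the separable vectors form a convex set. Separability is also preserved when coordinates are lowered, permuted or deleted.

Write $(\ell;j,i)$ for a vector with one entry $\ell$, $j$ further entries $16$, $i$ further entries $7$, and any number of zeros.

**Lemma 4.** *Let $\phi(\ell)$ be a positive integer with $\phi(\ell)+4j+i=12$. If $(\ell;j,i)\neq(18;0,7)$, then $(\ell;j,i)$ is separable. The vectors $(17\frac23;0,7)$ and $(28,4,4,4,4,0,\dots,0)$ are also separable.*

*Proof.* See Appendix II. ∎

The next lemma joins the two phases.

**Lemma 5.** *For every profile $a$ there are random signs $\sigma_u$ such that*
$$\mathbb E[\sigma_u\sigma_v]\le\frac15-\frac8{15}(a_u+a_v)\qquad\text{for all }u\ne v.\tag{3}$$

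*Proof.* Order the messages by decreasing level. Suppose first that $\lambda_1>32$. Then $a_1>11/12$, so $a_u<1/12$ for all $u>1$. Put $\sigma_1=-1$, and let the other signs be independent with mean $1/3$. Pairs containing message $1$ have correlation $-\frac13=\frac15-\frac8{15}$. Other pairs have correlation $\frac19=\frac15-\frac8{15}\cdot\frac16$. Hence (3) holds.

Now let $\lambda_1\le32$. Since $a_u\le\frac1{12}+\frac5{192}\lambda_u$, inequality (2) implies (3). It therefore suffices to show that $\lambda$ is separable. In case (a) of Lemma 3, $\lambda$ lies below a convex combination of $(32;0,0)$ and $(28,4,4,4,4,0,\dots,0)$, and Lemma 4 applies.

In case (b), consider the box whose $u$-th side is $\{0\}$, $[0,7]$, $[7,16]$ or $[16,32]$, according as $\lambda_u$ lies in $\{0\}$, $(0,7]$, $(7,16]$ or $(16,32]$. The cost is affine on this box. The points of the box with cost at most $12$ therefore form a polytope, and it contains $\lambda$.

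A vertex of this polytope is either a corner of the box, or has cost exactly $12$ and exactly one coordinate that is not an endpoint of its side. In the second case that coordinate has positive integer cost, because all the others have integer cost. So every vertex becomes a vector $(\ell;j,i)$ with $\phi(\ell)$ a positive integer and $\phi(\ell)+4j+i=12$, once we append enough entries equal to $7$. By Lemma 4, every vertex other than $(18;0,7)$ is separable. If that vertex does not occur, then $\lambda$ is separable by convexity.

If it occurs, then $\lambda_1>16$ and at least eight levels are positive. By the last statement of Lemma 3, the vector $\lambda+(\frac13,0,\dots,0)$ still lies in the polytope. Write it as a convex combination of vertices, and subtract $\frac13$ from the first coordinate of each vertex. An entry $18$ can only be in the first coordinate, so the exceptional vertices become $(17\frac23;0,7)$. All resulting vectors are separable, and hence so is $\lambda$. ∎

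*Proof of (1).* Let $d_u$ be the weighted degree of vertex $u$. Put $f(x)=\operatorname{sgn}\sum_ud_ux_u$ and $a_u=\mathbb E[f(x)x_u]$. This is a profile, since $a_u+a_v\le\mathbb E|x_u+x_v|=1$.

For $S=\{u:x_u=1\}$ we have $\sum_ud_ux_u=2(w(S)-w(\bar S))$ and $\mathbb E[w(S)+w(\bar S)]=\frac12$. Therefore
$$\sum_ud_ua_u=\mathbb E\Big|\sum_ud_ux_u\Big|=1-4\,\mathbb E\min\{w(S),w(\bar S)\}.$$
The signs of Lemma 5 cut the edge $uv$ with probability at least $\frac25+\frac4{15}(a_u+a_v)$. The expected weight of the cut is thus at least $\frac25+\frac4{15}\sum_ud_ua_u$, which is the right side of (1). ∎

*Proof that $\rho_1=7/23$.* The upper bound is in Appendix III. For the code, fix $\eta>0$ and assume without loss of generality that $M\ge144$. Take batch lengths $n_1=8n/23$ and $n_2=15n/23$, where $n=O_\eta(\log M)$ is a multiple of $23$ that is large enough for Lemma 1.

For the first batch, apply Lemma 1 to the uniform law with $k=144$. Given its output, let $J$ consist of the $144$ messages of highest score. For $x\in\{\pm1\}^J$, let $f(x)$ be the average output over the columns that equal $x$ on $J$, or zero if there are none. Put $a_u=\mathbb E[f(x)x_u]$ for $u\in J$, and $a_v=\min_{u\in J}a_u$ for $v\notin J$. Then
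$$z_u(n_1)\le n_1(a_u+\eta)\qquad\text{for all }u\in\Omega.$$
Bessel's inequality gives $\sum_{u\in J}a_u^2\le1$, so $a_v\le1/12$ outside $J$. Also $a_u+a_v\le1$ for pairs in $J$, and hence for all pairs. Thus $a$ is a profile.

Both terminals know $a$ after the feedback. For the second batch, apply Lemma 1 with $k=2$ to the law given by Lemma 5. A column $\sigma$ raises $z_u+z_v$ by at most $|\sigma_u+\sigma_v|=1+\sigma_u\sigma_v$. Since $n_1=\frac8{15}n_2$,
$$z_u(n)+z_v(n)\le n_1(a_u+a_v+2\eta)+n_2\Big(\frac65-\frac8{15}(a_u+a_v)+\eta\Big)\le\Big(\frac{18}{23}+2\eta\Big)n.$$
At most one message has score above $(\frac9{23}+\eta)n$. The code therefore corrects every fraction below $\frac7{23}-\frac\eta2$. ∎

### C. Many Rounds: Proof of Theorem 3

The lower bound on $\frac13-\rho_r$ is in Appendix III. Here we construct the code, assuming $M\ge6$.

For $s\ge0$, let $\Psi_s(z)$ be the sum of the six largest of the $2M$ numbers $z_u\pm s$, and let $b$ be the sixth largest. Write $z(F)=\sum_{u\in F}z_u$. Then
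$$\Psi_s(z)=\max_{F,H}\big\{2z(F)+z(H)+s|H|\big\},\tag{4}$$
where $F$ and $H$ range over disjoint sets of messages with $2|F|+|H|=6$. Also, for every real $b'$,
$$\Psi_s(z)\le6b'+\sum_u\big[(z_u+s-b')^++(z_u-s-b')^+\big],\tag{5}$$
with equality at $b'=b$. In particular, $\Psi_s$ is nondecreasing in $s$, is at least $6b$, and is at least twice the sum of any three scores.

A batch of length $L$ will use $s=3L$. We write $z$ and $z'$ for the scores before and after the batch.

A *communication batch* is obtained from Lemma 1, with $k=6$, for the following column law. Draw a set $U$ that contains each message $u$ independently with probability
$$\pi_u=\min\Big\{1,\frac{(z_u+s-b)^+}{2s}\Big\}.$$
Give $U$ uniformly random signs subject to $|\sigma(U)|\le1$. This is the SED rule for equally likely messages. Give the other messages independent signs. These are unbiased unless $|U|=1$, in which case each is opposite to the sign in $U$ with probability $3/5$.

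**Lemma 6.** *After a communication batch, $\Psi_{s+L/48}(z')\le\Psi_s(z)+(2+6\eta)L$.*

*Proof.* Fix $F,H$ as in (4). Call $U$ *good* if $F\subseteq U\subseteq F\cup H$, and let $q$ be the probability that $U$ is not good. Subtract $2z(F)+z(H)+s|H|$ from the right side of (5) at $b'=b$, term by term. A message in $F$ leaves at least $2s(1-\pi_u)$, a message in $H$ leaves at least $0$, and any other message leaves at least $2s\pi_u$. By the union bound,
$$2z(F)+z(H)+s|H|\le\Psi_s(z)-2sq.\tag{6}$$

A column raises the left side of (6) by at most $R=|2\sigma(F)+\sigma(H)|$. For good $U$, the sum inside the absolute value is $\sigma(U)+\sigma(F)$ plus $6-|U|-|F|$ signs from outside $U$. The conditional mean of $R$ is given in Table I.

**Table I.** The mean of $R$ given a good set $U$.

| Size of $U$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $F$ of size 0 | 15/8 | 1.65888 | 3/2 | 3/2 | 1 | 1 | 0 |
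| $F$ of size 1 | | 1.7184 | 3/2 | 5/3 | 1 | 6/5 | |
| $F$ of size 2 | | | 1 | 5/3 | 2/3 | | |
| $F$ of size 3 | | | | 2 | | | |

The mean is $2$ when $H$ is empty and at most $15/8$ otherwise. Since $|H|\le6$ and $R\le6$, we obtain $\mathbb ER+|H|/48\le2+\frac{33}8q$. Passing from the law to the array adds at most $6\eta$ to $\mathbb ER$. With (6), this gives
$$2z'(F)+z'(H)+\Big(s+\frac L{48}\Big)|H|\le\Psi_s(z)-6Lq+\Big(2+6\eta+\frac{33}8q\Big)L.$$
The net coefficient of $q$ is negative. Maximizing over $F,H$ proves the lemma. ∎

In a *confirmation batch*, a message of highest score, called message $1$, sends $+1$ throughout, and all others send $-1$.

**Lemma 7.** *If $z_1\ge b+2s$, then after a confirmation batch $\Psi_s(z')\le\Psi_s(z)+2L$, and $z'_1+z'_u=z_1+z_u$ for all $u\ne1$.*

*Proof.* Let $\xi$ be the sum of the outputs, so $|\xi|\le L$. Then $z_1'=z_1+\xi$, and $z_u'=z_u-\xi$ for $u\ne1$. Apply (5) to $z'$ with $b'=b-\xi$. The terms with $u\ne1$ are unchanged. The two terms of message $1$ stay positive and each change by $2\xi$. Hence $\Psi_s(z')\le\Psi_s(z)-6\xi+4\xi$. ∎

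We now fix the schedule. Let $m\ge0$ and $L_i=(145/144)^iL_0$, where $L_0$ is a multiple of $144^m$ that is large enough for Lemma 1. There are three stages:

1. batches of lengths $L_0,\dots,L_{m-1}$;
2. $144$ batches of length $L_m$;
3. batches of lengths $L_{m-1},\dots,L_0$.

Stage 1 uses communication batches only. In stages 2 and 3, the encoder uses a confirmation batch if $z_1\ge b+2s$, and otherwise falls back to a communication batch. The code has $2m+143$ rounds of feedback, and its length is $n=288(L_m-L_0)+144L_m$.

Initially $\Psi_{3L_0}=18L_0$, and $3L_{i+1}=3L_i+L_i/48$. Lemmas 6 and 7 and monotonicity in $s$ therefore show that a batch of length $L$ beginning at time $t$ has
$$\Psi_{3L}(z)\le2t+\Delta,\qquad\Delta=18L_0+6\eta n.\tag{7}$$
Put $\bar n=n+144L_0$. In stages 2 and 3 we have $\bar n-t\ge145L$. We claim that after every batch
$$z_u+z_v\le\tfrac13(2\bar n+\Delta)\qquad\text{for all }u\ne v.\tag{8}$$

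Stage 1 ends by time $n/3$, so (8) holds there trivially. Before a later communication batch, every score is below $b+2s\le\Psi_s/6+6L$. After it, by (7), every pair sum is at most $\frac13(2t+\Delta)+14L$, which implies (8). A confirmation batch leaves the pair sums involving message $1$ unchanged. Any other pair starts with $z_u+z_v\le\frac23(z_1+z_u+z_v)\le\Psi_s/3$ and gains at most $2L$. This proves the claim.

By (8), at most one final score exceeds $n/3+51L_0+\eta n$. Since $n\ge144L_m$ and $\eta$ is arbitrary,
$$\frac13-\rho_{2m+143}\le\frac{51}{288}\Big(\frac{144}{145}\Big)^m\le\frac{51}{288}e^{-m/145}.$$
For $r\ge143$, the choice $m=\lfloor(r-143)/2\rfloor$ makes the right side at most $\frac13e^{-r/290}$. For smaller $r$, the stated bound follows from $\rho_r\ge1/4$. ∎

## IV. Numerical Comparison

One round raises the resilience from $0.25$ to $7/23\approx0.3043$. This is $15/23$, or about $65\%$, of the gain from unlimited feedback. The converse in Theorem 3 is exact at $r=0$, and it gives $\rho_2\le17/52\approx0.3269$ and $\rho_3\le53/160\approx0.3313$.

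Theorem 3 shows that resilience $1/3-\epsilon$ takes $\Theta(\log(1/\epsilon))$ rounds. We have not optimized the constant $290$. The exact value of $\rho_r$ for $r\ge2$ and the exact rate of exponential decay remain open.

## Appendix I. Proof of Lemma 3

### A. Reduction to a random walk

Let $h$, $j$ and $k$ count the levels in $(16,32]$, $(7,16]$ and $(0,7]$, so that $h\le1$. On these three ranges, $\frac{35}{64}\phi(\lambda_u)$ equals
$$\frac{21}2a_u-\frac{49}{16},\qquad7a_u-\frac{21}{16},\qquad3a_u-\frac14,$$
respectively. Let $W=W_{h,j,k}$ be the sum of the corresponding signs $x_u$ with weights $21/2$, $7$ and $3$. Since $\mathbb E[fW]\le\mathbb E|W|$,
$$\frac{35}{64}\Big(12-\sum_u\phi(\lambda_u)\Big)\ge K-\mathbb E|W|,\qquad K=\frac{105+49h+21j+4k}{16}.\tag{9}$$

Call $K-\mathbb E|W|$ the *margin*. We show that it is nonnegative unless $h=1$, $j=0$ and $k\le4$. We also show that it is at least $3/32$ when $h=1$ and $j+k\ge7$. By (9), the latter bounds the cost by $12-\frac6{35}<12-\frac16$, which is the last statement of the lemma.

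### B. Adding steps to the walk

For a symmetric random variable $W$, define
$$G(W)=\max_{0\le\tau\le\infty}\Big\{\mathbb E\big[|W|\,\mathbf 1_{|W|\ge\tau}\big]+9\Pr\{|W|<\tau\}^2\Big\}.$$
For real $y$, symmetry gives $\mathbb E|W+y|=\mathbb E\max\{|W|,|y|\}$. Taking $\tau=|y|$ and using $|y|P\le9P^2+y^2/36$, we obtain
$$\mathbb E|W+y|\le G(W)+y^2/36.$$
Let $y$ be the sum of $k'$ further independent steps $\pm3$. Then $\mathbb Ey^2/36=k'/4$, which is exactly the increase in $K$. Hence the value of $K-G$ at $(h,j,k_0)$ is a lower bound on the margin at $(h,j,k)$ for every $k\ge k_0$. Table II lists the cases that we need.

**Table II.** Exact laws of the short walks. Parentheses give relative frequencies other than 1.

| $(h,j,k_0)$ | Absolute values of $W$ | $G$ at most | $K$ |
|---|---|---|---|
| (0,1,6) | 1 (15), 5 (6), 7 (20), 11, 13 (15), 19 (6), 25 | 9.32 | 9.375 |
| (0,2,1) | 3 (2), 11, 17 | 9.3125 | 9.4375 |
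| (0,3,0) | 7 (3), 21 | 10.5 | 10.5 |
| (0,4,0) | 0 (3), 14 (4), 28 | 11.77 | 11.8125 |
| (1,0,5) | 1.5 (5), 4.5, 7.5 (10), 13.5 (10), 19.5 (5), 25.5 | 10.78125 | 10.875 |
| (1,1,1) | 0.5, 6.5, 14.5, 20.5 | 11 | 11.1875 |
| (1,2,1) | 0.5, 6.5, 7.5 (2), 13.5 (2), 21.5, 27.5 | 12.33 | 12.5 |
| (1,3,0) | 3.5 (3), 10.5, 17.5 (3), 31.5 | 13.125 | 13.5625 |
| (1,4,0) | 3.5 (4), 10.5 (6), 17.5, 24.5 (4), 38.5 | 14.4375 | 14.875 |

Every row has $K-G\ge0$, and every row with $h=1$ has $K-G\ge3/32$.

Next, adding two steps $\pm7$ increases $\mathbb E|W|$ by $\frac12\mathbb E(14-|W|)^+$. Let $j\ge3$, and condition on the steps of size other than $7$. Then $W$ lies in an arithmetic progression of difference $14$ and takes each value with probability at most $3/8$. The function $(14-|y|)^+$ sums to $14$ over such a progression. The increase is therefore at most $21/8$, which is the increase in $K$. So the bounds for $j=3,4$ extend to all $j\ge3$.

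This covers every case with $h=1$ and $j+k\ge7$.

### C. The remaining cases

Let $h=j=0$. The case $k=0$ is trivial. Otherwise, with $m=\lceil k/2\rceil$,
$$\mathbb E|W|=6m\binom{2m}m4^{-m}\le3\sqrt{\frac{2(k+1)}\pi}\le\frac{18}\pi+\frac{k+1}4<K.$$
For $(0,1,k)$ with $k\le5$, the bound $\max\{7,|y|\}\le7+y^2/28$ gives $\mathbb E|W|\le7+9k/28<K$. For $(0,2,0)$, $(1,1,0)$ and $(1,2,0)$, the values of $\mathbb E|W|$ are $7$, $10.5$ and $12.25$, and none exceeds $K$.

It remains to treat $h=1$, $j=0$ and $k\le4$. Put $\delta=32-\lambda_1$. Then $\phi(\lambda_1)=12-\delta/2$, and every other level is at most $\delta$.

If $k\le3$, the cost is at most $12-\delta/2+3\delta/7\le12$. If $k=4$ and $\delta\le4$, then (a) holds. If $k=4$ and $\delta>4$, we use
$$2a_1+a_2+\dots+a_5\le\mathbb E|2x_1+x_2+\dots+x_5|=\tfrac94 .$$
In terms of levels, this reads $\lambda_2+\dots+\lambda_5\le2\delta+\frac{16}5$. The right side is less than $\frac72\delta$, so the cost is again at most $12$. ∎

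## Appendix II. Proof of Lemma 4

### A. The form of the partitions

For the vector $(\ell;j,i)$, give the sign $-1$ to the message of level $\ell$. Draw a triple $(A,B,\beta)$. Given this triple, choose independently:

- a uniformly random sign pattern with sum $A$ on the $j$ messages of level $16$;
- a uniformly random sign pattern with sum $B$ on the $i$ messages of level $7$;
- independent signs of mean $\beta$ on the messages of level $0$.

Write $[g]=72\,\mathbb Eg$. By symmetry within each class, (2) follows from these nine inequalities:
$$\begin{aligned}
[A]&\ge j(\ell+8),&[B]&\ge i(\ell-1),&[\beta]&\ge\ell-8,\\
[A^2]&\le24j(4-j),&[B^2]&\le6i(13-i),&[\beta^2]&\le8,\\
[AB]&\le-15ij,&[A\beta]&\le-8j,&[B\beta]&\le i.
\end{aligned}\tag{10}$$
For example, two messages of level $7$ have correlation $(\mathbb EB^2-i)/(i(i-1))$, and (2) asks that this be at most $-6/72$.

### B. The distributions

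The levels of integer cost between $1$ and $12$ are $7,10,13,16,18,20,\dots,32$. For $j\ge1$, the vector $(7;j,i)$ is the same as $(16;j-1,i+1)$. This leaves $22$ vectors. They are listed in Tables III and IV, with $(17\frac23;0,7)$ in place of $(18;0,7)$.

An entry "$p$: (…)" is an outcome of probability $p/72$, so $[g]=\sum p\,g$. All numbers are exact, except that $[\beta^2]$ is rounded up. Direct substitution verifies (10) in every row. The last column records the sums that involve $\beta$.

**Table III.** Vectors with $j=0$, for which $A=0$.

| $(\ell;j,i)$ | Outcomes $p$: $(B,\beta)$ | $[\beta],\ [B\beta],\ [\beta^2]$ |
|---|---|---|
| (7; 0, 11) | 72: (1, 0) | 0, 0, 0 |
| (10; 0, 10) | 45: (2, 0); 27: (0, 1/3) | 9, 0, 3 |
| (13; 0, 9) | 18: (3, 0); 54: (1, 1/6) | 9, 9, 1.5 |
| (16; 0, 8) | 60: (2, 0); 12: (0, 2/3) | 8, 0, 5.34 |
| (17⅔; 0, 7) | 22.5: (3, −0.2); 49.5: (1, 1/3) | 12, 3, 6.4 |
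| (20; 0, 6) | 57: (2, 0.05); 15: (0, 2/3) | 12.85, 5.7, 6.81 |
| (22; 0, 5) | 18: (3, −0.26); 54: (1, 0.35) | 14.22, 4.86, 7.84 |
| (24; 0, 4) | 46: (2, 0.04); 26: (0, 0.55) | 16.14, 3.68, 7.94 |
| (26; 0, 3) | 12: (3, −0.15); 50: (1, 0.28); 10: (−1, 0.6) | 18.2, 2.6, 7.79 |
| (28; 0, 2) | 30: (2, 0.1); 39: (0, 0.4); 3: (−2, 2/3) | 20.6, 2, 7.88 |
| (30; 0, 1) | 50.5: (1, 0.225); 21.5: (−1, 0.5) | 22.1125, 0.6125, 7.94 |
| (32; 0, 0) | 72: (0, 1/3) | 24, 0, 8 |

**Table IV.** Vectors with $j\ge1$.

| $(\ell;j,i)$ | Outcomes $p$: $(A,B,\beta)$ | $[\beta],\ [A\beta],\ [B\beta],\ [\beta^2]$ |
|---|---|---|
| (10; 1, 6) | 9: (−1, 4, 0); 18: (−1, 2, 1/3); 9: (1, −2, 1/3); 36: (1, 0, −1/6) | 3, −9, 6, 4 |
| (13; 1, 5) | 21: (−1, 3, 0.2); 4.5: (−1, 1, 0.8); 27: (1, −1, 0.2); 19.5: (1, 1, −1/3) | 6.7, −8.9, 4.3, 6.97 |
| (16; 1, 4) | 12: (−1, 4, 0); 6: (−1, 2, 1/3); 6: (−1, 0, 1); 48: (1, 0, 0) | 8, −8, 4, 6.67 |
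| (18; 1, 3) | 12.5: (−1, 3, 0.2); 10.5: (−1, 1, 0.65); 26: (1, 1, −0.2); 23: (1, −1, 0.27) | 10.335, −8.315, 2.915, 7.66 |
| (20; 1, 2) | 17: (−1, 2, 0.36); 5: (−1, 0, 0.8); 9: (1, 2, −0.28); 34: (1, 0, 0.05); 7: (1, −2, 0.4) | 12.1, −8.14, 1.6, 7.32 |
| (22; 1, 1) | 19.5: (−1, 1, 0.5); 1.5: (−1, −1, 1); 27: (1, 1, −0.08); 24: (1, −1, 0.22) | 14.37, −8.13, 0.81, 7.71 |
| (24; 1, 0) | 20: (−1, 0, 0.6); 52: (1, 0, 1/13) | 16, −8, 0, 7.51 |
| (10; 2, 2) | 9: (2, 0, −0.5); 12: (2, −2, −0.1); 30: (0, 0, 0.3); 18: (0, 2, −0.15); 3: (−2, 2, 0.8) | 3, −16.2, 1.8, 7.40 |
| (13; 2, 1) | 4.5: (2, 1, −0.6); 18: (2, −1, −0.22); 36: (0, 1, 0.12); 12: (0, −1, 0.5); 1.5: (−2, 1, 0.9) | 5.01, −16.02, 0.93, 7.23 |
| (16; 2, 0) | 24: (2, 0, −1/3); 48: (0, 0, 1/3) | 8, −16, 0, 8 |

For $(28,4,4,4,4,0,\dots,0)$, use the same construction, with $B$ the sum of the four signs of level $4$. Condition (2) then asks for
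$$[B]\ge96,\quad[B^2]\le288,\quad[\beta]\ge20,\quad[B\beta]\le16,\quad[\beta^2]\le8.$$
The outcomes $48$: $(2,1/6)$ and $24$: $(0,1/2)$ give the values $96$, $192$, $20$, $16$ and $22/3$. ∎

## Appendix III. The Converse Bounds

Suppose that codes with $r$ rounds correct a fraction $\rho=\frac13-\epsilon\geq0$ for every $M$. Let $M\to\infty$, so that $n\to\infty$ as well. No output sequence may agree with two messages in $g=\lceil(1-\rho)n\rceil$ positions each.

### A. The lower bound in Theorem 3

This argument quantifies the obstruction found in [6]. Consider a batch of length $L$ beginning at time $t$. Suppose that at least $M2^{-r}$ messages each have at least $t/2$ agreements so far. A random triple of these messages is unanimous in any given column with probability at least $\frac14-o(1)$. Some triple is therefore unanimous in $L'\ge(\frac14-o(1))L$ columns of the batch.

The adversary can output the common symbol in those columns and apply Lemma 2 in the other $n-t-L'$ remaining positions. This attack must fail, so
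$$\tfrac32\big(g-\tfrac t2-L'\big)>n-t-L'.$$
Rearranging gives
$$L\le2t+12\epsilon n+o(n).\tag{11}$$

Now build one output sequence batch by batch, starting with all messages retained. In each batch, take any word or its negation, whichever agrees in at least half of the positions with at least half of the retained messages. Retain only those messages. Then (11) applies to every batch of this sequence.

The batch endpoints thus satisfy $t_0=0$ and $t_{i+1}\le3t_i+12\epsilon n+o(n)$. They reach $n$ within $r+1$ steps. Hence $1\le6\epsilon(3^{r+1}-1)$. ∎

### B. The bound $\rho_1\le7/23$ of [7]

Let $r=1$ and $\rho>7/23$, and let the batches have lengths $n_1$ and $n_2$. By (11) with $t=0$, we have $n_1\le8n/23$ for large $M$.

Among five independent signs, each positive with probability $p$, the expected size of the minority is $5p(1-p)(1+p(1-p))\le25/16$. By averaging, some five messages have first-batch words whose distances $d_u$ from their majority word sum to at most $(\frac{25}{16}+o(1))n_1$. The adversary outputs that majority word. Let $D_{uv}$ be the distances between the resulting second-batch words.

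Suppose that all five $d_u$ are at most $\rho n$. A column separates at most six of the ten pairs, so some pair has
$$d_u+d_v+D_{uv}\le\tfrac58n_1+\tfrac35n_2+o(n)\le\tfrac{14}{23}n+o(n).$$

Otherwise one $d_u$ exceeds $7n/23$. Then $n_2\le16n/23$, and the other four distances sum to at most $\frac{11}{46}n+o(n)$. A column separates at most four of their six pairs, so one of these pairs has
$$d_u+d_v+D_{uv}\le\Big(\frac{11}4+\frac{32}3\Big)\frac n{23}+o(n)<\frac{14}{23}n.$$

In both cases, for large $M$, the pair satisfies $d_u,d_v\le\lfloor\rho n\rfloor$ and $d_u+d_v+D_{uv}\le2\lfloor\rho n\rfloor$. The adversary divides the $D_{uv}$ differing positions between the two messages so that each has at most $\rho n$ errors. This is a contradiction. ∎

## References

[1] M. Plotkin, "Binary codes with specified minimum distance," *IRE Trans. Inf. Theory*, vol. 6, no. 4, 1960.

[2] E. R. Berlekamp, "Block coding with noiseless feedback," Ph.D. dissertation, MIT, 1964.

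[3] K. Sh. Zigangirov, "On the number of correctable errors for transmission over a binary symmetrical channel with feedback," *Probl. Peredachi Inf.*, vol. 12, no. 2, 1976.

[4] J. Spencer and P. Winkler, "Three thresholds for a liar," *Combin. Probab. Comput.*, vol. 1, no. 1, 1992.

[5] B. Haeupler, P. Kamath, and A. Velingker, "Communication with partial noiseless feedback," in *Proc. APPROX/RANDOM*, 2015.

[6] M. Gupta, V. Guruswami, and R. Y. Zhang, "Binary error-correcting codes with minimal noiseless feedback," in *Proc. STOC*, 2023; arXiv:2212.05673.

[7] M. Braverman, K. Efremenko, G. Kol, R. R. Saxena, and Z. Zhang, "Round-vs-resilience tradeoffs for binary feedback channels," in *Proc. ITCS*, LIPIcs vol. 325, art. 22, 2025; ECCC TR22-179.

[8] H. Yang and R. D. Wesel, "Finite-blocklength performance of sequential transmission over BSC with noiseless feedback," arXiv:1902.00593.

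[9] M. Naghshvar, T. Javidi, and M. Wigger, "Extrinsic Jensen–Shannon divergence: Applications to variable-length coding," *IEEE Trans. Inf. Theory*, vol. 61, no. 4, 2015.

[10] M. V. Burnashev, "Data transmission over a discrete channel with feedback: Random transmission time," *Probl. Inf. Transm.*, vol. 12, no. 4, 1976.

[11] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, no. 301, 1963.
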